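\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Up}{\Upsilon}
\newcommand{\vt}{\vartheta}

\begin{document}
\title[Precise profile for the Fisher-KPP Stefan problem]{Precise spreading profile of the Stefan problem for the Fisher-KPP equation with a general initial range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Stefan problem
\[
u_t-\Delta u=u(1-u)\ \text{ in }\Om(t),\qquad u=0,\ \ u_t=\mu|\nabla u|^2\ \text{ on }\partial\Om(t),
\]
with an initial range $\Om_0\subset\R^N$ that may be unbounded. When $\Om_0$ lies between two parallel cones, Ding, Du and Guo located the free boundary with an error $o(t)$. For initial ranges of arbitrary shape, under a uniform spreading condition, we determine the solution up to $o(1)$ along the whole front, corners included, in terms of one linear potential carried by $\Om_0$. For cones we obtain explicit logarithmic corrections, and we settle their conjecture on convergence to a V-shaped traveling wave. It fails as stated, but it holds along subsequences after a logarithmic shift, and without subsequences for data that are one-dimensional at infinity.
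\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the long-time behavior of
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta u=f(u):=u(1-u)&\text{for }x\in\Om(t),\ t>0,\\
u=0\text{ and }u_t=\mu|\nabla u|^2&\text{for }x\in\partial\Om(t),\ t>0,\\
u(0,x)=u_0(x)&\text{for }x\in\Om_0.
\end{cases}
\end{equation}
Here $\mu>0$, $N\ge2$, and $\Om_0\subset\R^N$ is a nonempty open set with Lipschitz boundary. The function $u_0\in C(\overline\Om_0)\cap H^1_{loc}\cap L^\infty$ is positive in $\Om_0$ and zero on $\partial\Om_0$. We extend $u$ by zero and write $\Om(t)=\{u(t,\cdot)>0\}$. The equation $u_t-d\Delta u=au-bu^2$ reduces to \eqref{P} by scaling, with $\mu a/(bd)$ in place of $\mu$.

Problem \eqref{P} goes back to \cite{DL} as a model for an invading species with range $\Om(t)$. By \cite{BDK}, for each $k\in[0,2)$ the problem $q''-kq'+f(q)=0$, $q(0)=0$, has a unique positive solution on $(0,\infty)$. It satisfies $q'>0$ and $q(\infty)=1$, and $\mu q'(0)=k$ for exactly one value $k=c>0$. From now on $q$ is this \emph{semi-wave}, extended by $0$ to $(-\infty,0)$, and
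\begin{equation}\label{lambda}
\la:=\frac c2+\frac{q'(0)^2}{2\int_0^\infty q'(z)^2e^{-cz}\,dz}.
\end{equation}

Bounded ranges are well understood. If spreading occurs, the free boundary eventually lies in a spherical shell of bounded thickness \cite{DMW}, and in the radial case its radius is $ct-\frac{N-1}{2\la}\log t+\mathrm{const}+o(1)$ \cite{DMZ}. Liang and Zhen \cite{LZ} recently proved this expansion without symmetry, with a constant depending on the direction. Less is known for unbounded ranges. Put $N[A,R]=\{x:d(x,A)<R\}$ and $\Lambda^\phi=\{x:x_N>|x|\cos\phi\}$, and consider data with
\begin{equation}\label{cone}
\Lambda^\phi+\xi_1e_N\subset\Om_0\subset\Lambda^\phi+\xi_2e_N,\qquad \liminf_{x\in\Om_0,\ d(x,\partial\Om_0)\to\infty}u_0(x)>0.
\end{equation}

\medskip\noindent{\bf Theorem A} (Ding, Du and Guo \cite{DDG}). \emph{Let \eqref{cone} hold with $\phi\in(0,\pi)$, $\phi\ne\pi/2$. For every $\ep>0$ and all large $t$,}
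\[
N[\Lambda^\phi,(c-\ep)t]\subset\Om(t)\subset N[\Lambda^\phi,(c+\ep)t].
\]

For $\phi>\pi/2$ it was conjectured in \cite[Remark 1.3(ii)]{DDG} that $u$ converges to a traveling wave with a V-shaped free boundary. Waves of this kind were constructed in \cite{DGWZ}. For reaction-diffusion equations without free boundary, estimates with error $o(t)$ for general initial supports are due to Hamel and Rossi \cite{HR}.

We replace \eqref{cone} by a condition that puts no restriction on the large-scale shape of $\Om_0$.
\begin{itemize}
\item[(H)] There are $R_0>0$ and a compactly supported datum $v_0$, whose solution tends to $1$ locally uniformly, such that for each $x\in\Om_0$ we have $u_0\ge v_0(\cdot-y)$ for some $y\in B_{R_0}(x)$.
\end{itemize}
Some such condition is needed, because small isolated parts of the population may die out. It holds for every spreading solution with bounded $\Om_0$. It also follows from \eqref{cone}, since a radial datum that is positive on a large ball spreads (\cite[Theorem 2.5]{DG1}, \cite[Theorem 6.2]{DG2}).

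Let $G$ be the decaying solution of $(\la^2-\Delta)G=2\la^2\delta_0$. Fix a smooth positive radial function $K$ that equals $G$ outside $B_1$. For a set $A$ put $\Phi_A=K*\one_A$, and let
\[
\Phi=\Phi_{\Om_0},\qquad g=\la^{-1}\log\Phi,\qquad \rho(x)=d(x,\Om_0).
\]
The first step is an explicit formula with bounded error.

\begin{thm}\label{T1}
Assume {\rm(H)}. For every $\delta\in(0,1)$ there is $C$ such that
\[
(1-\delta)\,q(ct+g(x)-C)\le u(t,x)\le(1+\delta)\,q(ct+g(x)+C)\quad\text{for }t\ge C,\ x\in\R^N.
\]
In particular, for some $C$ and all large $t$,
\begin{equation}\label{univ}
N\big[\Om_0,\,ct-\tfrac{N-1}{2\la}\log t-C\big]\subset\Om(t)\subset N\big[\Om_0,\,ct+\tfrac{N-1}{2\la}\log t+C\big].
\end{equation}
Neither logarithmic coefficient can be improved.
\end{thm}

Our main result removes the bounded error. Parts of the front coming from different directions may meet at arbitrarily late times, so planar semi-waves are not enough to describe $u$. Let $\HH$ be the set of functions
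\[
\Theta(x)=\int_{\Sp^{N-1}}e^{\la\nu\cdot x}\,dm(\nu),\qquad m\ne0\text{ a finite positive measure},
\]
and put $\psi_\Theta=ct+\la^{-1}\log\Theta(x)$. Let $0\le U\le1$ be a uniformly continuous weak solution on $\R\times\R^N$, with enthalpy $U-\mu^{-1}\one_{\{U=0\}}$ (see Section 2). We say that $U$ is \emph{trapped by} $\Theta$ if $U=0$ where $\psi_\Theta\le-C$, for some $C$, and $U\to1$ uniformly as $\psi_\Theta\to\infty$. It is \emph{attached to} $\Theta$ if moreover $U-q(\psi_\Theta)\to0$ along every sequence on which $|\nabla\psi_\Theta|\to1$. At most one solution is attached to $\Theta$ (Proposition \ref{liou}); we denote it by $U_\Theta$. Finally, a sequence $x_k$ is called \emph{planar} if $\rho(x_k)\to\infty$ and $|\nabla g(x_k)|\to1$.

\begin{thm}\label{T2}
Assume {\rm(H)}. There is a bounded, uniformly continuous function $\alpha$ on $\R^N\times\Sp^{N-1}$ such that
\begin{equation}\label{Psi}
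\Psi(x)=\int_{\Om_0}K(x-y)\,\alpha\Big(y,\frac{y-x}{|y-x|}\Big)dy
\end{equation}
has the following properties.
\begin{itemize}
\item[(i)] $C^{-1}\Phi\le\Psi\le C\Phi$ where $\rho$ is large, and
\[
\lim_{T\to\infty}\ \limsup_{\rho(x)\to\infty}\Big|\frac{e^{-\la cT}\Phi_{\Om(T)}(x)}{\Psi(x)}-1\Big|=0.
\]
\item[(ii)] Let $t_k\to\infty$ with $ct_k+g(x_k)$ bounded. Along a subsequence, $e^{\la ct_k}\Psi(x_k+\cdot)$ converges locally uniformly to some $\Theta\in\HH$. Along any such subsequence,
\[
u(t_k+t,x_k+x)\to U_\Theta(t,x)\quad\text{locally uniformly},
\]
and the closures of the ranges converge locally in the Hausdorff sense.
\item[(iii)] Let $\mathcal T(x)=\inf\{t:x\in\Om(t)\}$. For every planar sequence $x_k$ and all $t_k\to\infty$,
\[
u(t_k,x_k)-q\big(ct_k+\la^{-1}\log\Psi(x_k)\big)\to0,\qquad c\,\mathcal T(x_k)+\la^{-1}\log\Psi(x_k)\to0.
\]
If $\Om_0$ is at finite Hausdorff distance from a convex set, then every sequence with $\rho(x_k)\to\infty$ is planar.
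\end{itemize}
\end{thm}

Away from the points covered by (ii), $u$ is either $0$ or close to $1$ by Theorem \ref{T1}. Thus $u$ is described up to $o(1)$ in all of $\R^N$. For bounded $\Om_0$, the quotient $\Psi(x)/K(x)$ converges as $|x|\to\infty$ to a continuous function of $x/|x|$, and (iii) gives the expansion of \cite{LZ} for the logistic term.

We now return to cones. Write $x=(x',x_N)$, and let
\[
r=|x'|,\qquad l=r\sin\phi+x_N\cos\phi,\qquad \zeta=x_N\sin\phi-r\cos\phi,
\]
so that $\Lambda^\phi=\{\zeta>0\}$. Define
\[
\Xi(t,x)=\frac1{2\la}\times\begin{cases}
(N-2)\log\frac{t+r}{1+r},&\phi>\pi/2,\\
0,&\phi=\pi/2,\\
-(N-2)\log\frac{t+l}{\sqrt t+l},&\phi<\pi/2,\ l\ge0,\\
\log t-N\log(\sqrt t+|l|),&\phi<\pi/2,\ l<0.
\end{cases}
\]

\begin{thm}\label{T3}
Let \eqref{cone} hold with $\phi\in(0,\pi)$. For some $C$ and all large $t$,
\[
\{d(\cdot,\Lambda^\phi)<ct+\Xi-C\}\subset\Om(t)\subset\{d(\cdot,\Lambda^\phi)<ct+\Xi+C\}.
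\]
\end{thm}

For $\phi\le\pi/2$ the cone is convex, so Theorem \ref{T2}(iii) applies along the whole front. For $\phi>\pi/2$, the tip of the front stays at bounded distance from
\[
X(t)=-\frac1{\sin\phi}\Big(ct+\frac{N-2}{2\la}\log t\Big)e_N.
\]
We call the data \emph{one-dimensional at infinity} if there is a bounded $w_0\in C(\R)$, positive on a half-line $(b_0,\infty)$ and zero elsewhere, such that $u_0(x)-w_0(\zeta(x))\to0$ as $|x|\to\infty$, and $\zeta(x)\to b_0$ as $|x|\to\infty$ along $\partial\Om_0$.

\begin{thm}\label{T4}
Let \eqref{cone} hold with $\phi\in(\pi/2,\pi)$.
\begin{itemize}
\item[(i)] Every sequence $t_k\to\infty$ has a subsequence along which $u(t_k+t,X(t_k)+x)$ converges locally uniformly to a traveling wave $V(x+\frac{ct}{\sin\phi}e_N)$. The free boundary of $V$ lies at bounded distance from $\{\zeta=\frac{N-2}{2\la}\log(1+r)\}$. If $N=2$, all these waves are translates of one V-shaped wave.
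\item[(ii)] There is an axially symmetric wave $V_0$, depending only on $N,\mu,\phi$, with the following property. If the data are one-dimensional at infinity, then $u(t,X(t)+x)\to V_0(x+he_N)$ locally uniformly for some $h\in\R$. If $N=2$, the convergence is uniform in $\R^2$.
\item[(iii)] For every $N\ge2$ there are smooth data satisfying \eqref{cone} for which $u(t,X(t)+\cdot)$ has no limit.
\end{itemize}
\end{thm}

\begin{rem}\rm
(i) Read as convergence to one wave in the frame moving with speed $c/\sin\phi$, the conjecture of \cite{DDG} fails for some data when $N=2$. It fails for all data when $N\ge3$, because $u\to1$ in that frame.

(ii) The amplitude $\alpha$ depends on $u_0$ and is neither explicit nor unique. We do not obtain a rate of convergence.
\end{rem}

Several ideas are borrowed. The Hopf--Cole linearization of nearly flat fronts was used for bistable equations in \cite{RR1,RR2}, and \cite{RR1} also contains examples of non-convergence. Conical bistable fronts with logarithmic corrections appear in \cite{HMR}. Entire solutions of the Fisher-KPP equation are indexed by measures in \cite{HN,GWZ}. Our barriers are of Fife--McLeod type \cite{FM}, the sliding argument follows \cite{BH}, and the estimates for the time integral of $u$ come from the obstacle problem \cite{Ca}.

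Section 2 collects facts on weak solutions and constructs barriers. Theorem \ref{T1} is proved in Section 3. Section 4 deals with entire solutions, Section 5 proves Theorem \ref{T2}, and Section 6 treats cones. The potential of a cone is computed in the Appendix.

\section{Weak solutions and barriers}

We write $n=N-1$, and $A\asymp B$ means $C^{-1}B\le A\le CB$.

\subsection{Weak solutions}
A weak solution satisfies $H_t-\Delta u=f(u)$ in distributions. Its \emph{enthalpy} $H$ equals $u$ where $u>0$ and lies in $[-\mu^{-1},0]$ where $u=0$, and $H(0)=u_0-\mu^{-1}\one_{\R^N\setminus\Om_0}$. We use the following known facts.
\begin{itemize}
\item[(W1)] There is a unique bounded weak solution. If the enthalpies of a bounded subsolution and a bounded supersolution are ordered at some time, they remain ordered \cite[Theorems 2.4, 2.5, 2.9]{DDG}. The duality proof given there uses only the bounds and the distributional inequalities, so it can be started at any time.
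\item[(W2)] Let $v$ be regular up to a $C^1$ free boundary, with $v_t-\Delta v\ge f(v)$ where $v>0$, and $v_t\ge\mu|\nabla v|^2>0$ on the free boundary. Then $v$ is a weak supersolution. If instead $v_t-\Delta v\le f(v)$ and $v_t\le\mu|\nabla v|^2$, it is a weak subsolution \cite[Theorem 2.10]{DDG}.
\item[(W3)] For $t\ge t_0>0$, $u$ has a modulus of continuity depending only on $t_0,N,\mu$ and $\|u_0\|_\infty$ \cite{DB}.
\end{itemize}

Comparison with the equation $v'=f(v)$ gives $u\le M_0:=\max\{1,\|u_0\|_\infty\}$ and $\limsup_{t\to\infty}\sup_xu\le1$. Comparison with $\ep e^{-Ct}\varphi$, where $\varphi$ is the first Dirichlet eigenfunction of a small ball, shows that $\Om(t)$ is nondecreasing. Also,
\begin{equation}\label{finite}
\text{for each $T$ there is $R$ such that }\Om(T)\subset N[\Om_0,R].
\end{equation}
Indeed, let $A=2\mu M_0e^T$, $R=AT+N+2$ and $\rho(x_0)\ge R$. Then $2M_0e^t(1-e^{-z})_+$, with $z=|x-x_0|-R+1+At$, is a supersolution on $[0,T]$ that lies above $u_0$ and vanishes at $x_0$.

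Put $W=\int_0^tu$ and $F=\int_0^tf(u)\le W$, so that $\{W>0\}=\{u>0\}$. Integration in time gives $\Delta W=H+\mu^{-1}-F$ outside $\overline\Om_0$. Hence $W(t,\cdot)\in W^{2,p}_{loc}$ there, and $\Delta W=0$ a.e.\ where $W=0$. It follows that $H=u-\mu^{-1}\one_{\{u=0\}}$, so (W1) only requires the functions themselves to be ordered. Moreover
\begin{equation}\label{obst}
\Delta W=u+\mu^{-1}\one_{\{W>0\}}-F\quad\text{outside }\overline\Om_0.
\end{equation}
In particular $\Delta W\ge1/(2\mu)$ where $0<W\le1/(2\mu)$. Comparison with a paraboloid yields
\begin{equation}\label{nondeg}
\sup_{B_r(x)}W(t,\cdot)\ge\frac{r^2}{4N\mu}\quad\text{if }x\in\overline{\Om(t)},\ r\le\min\{1,\rho(x)\}.
\end{equation}
For a trapped entire solution the same holds in $\R^N$, with integrals taken from $-\infty$.

By (W3), translates of a solution have locally uniformly convergent subsequences, whose limits are weak solutions. In our applications the functions $W$ converge too, so \eqref{obst} and \eqref{nondeg} hold for the limit. By \eqref{nondeg}, a compact subset of the interior of the zero set of the limit is eventually outside the ranges. A compact subset of its range is eventually inside them. We call this \emph{convergence of the ranges}.

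\subsection{Potentials}
Put $s=(1+|x-y|^2)^{1/2}$ and $e=\nabla_xs=(x-y)/s$. The asymptotics of Bessel functions give
\begin{equation}\label{K}
\log K(x-y)=-\la s-\tfrac n2\log s+\mathrm{const}+\chi,\qquad |D^j\chi|\le Cs^{-1-j}\quad(0\le j\le3).
\end{equation}
In particular $K(x+y)\ge C^{-1}K(x)K(y)$.

For a density $w\ge0$, $w\not\equiv 0$, let $\Phi_w=K*w$, $g_w=\la^{-1}\log\Phi_w$ and $\rho_w=d(\cdot,\{w>0\})$. We call $w$ \emph{$\kappa$-admissible} if $w\le1/\kappa$, and $\Phi_w\ge\kappa$ on $\{w>0\}$. By (H), $\one_{\Om_0}$ is admissible. From \eqref{K},
\begin{equation}\label{grho}
|g_w+\rho_w|\le\frac n{2\la}\log(1+\rho_w)+C_\kappa.
\end{equation}

If $\rho_w(x_k)\to\infty$, a subsequence of $\Phi_w(x_k+\cdot)/\Phi_w(x_k)$ converges in $C^1_{loc}$ to some $\Theta\in\HH$. Its measure $m$ is the limiting law of $(y-x_k)/|y-x_k|$ under the weight $K(x_k-y)w(y)\,dy$. We call $\Theta$ a \emph{local limit}. The following facts about $g_\Theta=\la^{-1}\log\Theta$ are elementary.
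\begin{itemize}
\item $g_\Theta$ is convex and $|\nabla g_\Theta|\le1$. Equality at one point forces $m$ to be a Dirac mass; we then call $\Theta$ an \emph{exponential}.
\item For a unit vector $\nu$, $g_\Theta(r\nu)/r\to1$ as $r\to\infty$ if and only if $\nu\in\operatorname{supp}m$. Hence comparable elements of $\HH$ have measures with the same support.
\end{itemize}
Thus a sequence with $\rho(x_k)\to\infty$ is planar exactly when its local limits are exponentials, and planarity is preserved by bounded displacements.

Let $|\nu|=1$. A positive function $Q$ is \emph{$\ep$-slow} at a point if
\[
|\nabla Q|\le\ep Q,\qquad|\partial_\nu Q|+|D^2Q|\le\ep^2Q,\qquad|\nabla\partial_\nu Q|+|D^3Q|\le\ep^3Q
\]
there. It is \emph{$\ep$-flat} (in the direction $\nu$) if $e^{-\la\nu\cdot x}Q$ is $\ep$-slow. For fixed $\nu$, sums and integrals preserve both properties. Up to a constant factor in $\ep$, slowness is equivalent to the same bounds for $\log Q$ without the factor $Q$. So it is preserved by products and powers. Put
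\[
\vt^2=2(1+e\cdot\nu)\ge|e+\nu|^2.
\]
Since $D^2s=(I-e\otimes e)/s$, we have $|D^2s\,\nu|\le C\vt/s$. With \eqref{K} this shows that
\begin{equation}\label{Kflat}
K(\cdot-y)\text{ is }C(\vt+s^{-1/2})\text{-flat in the direction }\nu.
\end{equation}

\subsection{Barriers}
In the next lemma one reads either all upper signs or all lower signs.

\begin{lem}\label{bar}
For each $B\ge1$ there is $C=C(B,N,\mu)$ with the following property. Let $Q>0$ be continuous on $\R^N$, and let $\psi=L+ct+\la^{-1}\log Q(x)$ for $0\le t\le t_1$. Let $\tau\in C^1[0,t_1]$ satisfy $|\tau'|\le B$ and $\tau_*:=\min\tau\ge1$. Assume that
\begin{itemize}
\item[(a)] where $\psi\ge-1$, $\log Q$ is $C^3$ and its derivatives of orders $1,2,3$ are bounded by $B$;
\item[(b)] where $-1\le\psi\le\sqrt\tau$, $Q$ is $B\tau^{-2/5}$-flat in some direction, and $\pm(\Delta Q-\la^2Q)\le B\tau^{-11/10}Q$.
\end{itemize}
Let $\delta\ge0$, and suppose that $\sigma_*:=C\big(\delta+\tau_*^{-4/5}+\int_0^{t_1}\tau^{-11/10}dt\big)\le1$. If $\pm u(t_0,\cdot)\le\pm(1\pm\delta)q(\psi(0,\cdot))$, then
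\[
\pm u(t_0+t_1,\cdot)\le\pm\big(1\pm\delta e^{-t_1/20}\pm C\tau_*^{-4/5}\big)\,q\big(\psi(t_1,\cdot)\pm\sigma_*\big).
\]
\end{lem}

\begin{proof}
{\bf Step 1:} {\it A corrector.} Since $1$ is a saddle point of the equation for $q$, the quotient $q''/q'$ has a negative limit at infinity. Define
\[
q_1(z)=q'(z)\int_0^z\frac{e^{c\xi}}{q'(\xi)^2}\int_\xi^\infty e^{-c\eta}q'(\la q'-q'')\,d\eta\,d\xi.
\]
Then $-q_1''+cq_1'-f'(q)q_1=\la q'-q''$ and $q_1(0)=0$. Also $|q_1|+|q_1'|+|q_1''|\le C(1+z)q'$ and $|q_1|\le Cq$. By \eqref{lambda}, the inner integral equals $q'(0)^2$ at $\xi=0$. Hence $q_1'(0)=q'(0)$.

{\bf Step 2:} {\it The barrier.} Put
\[
p=1-|\nabla\psi|^2,\qquad\varrho=\la^{-1}(\Delta Q/Q-\la^2),\qquad\omega=\tau^{-11/10},
\]
so that $\Delta\psi=\la p+\varrho$. In the zone of (b), flatness gives $|p|\le C\tau^{-4/5}$ and $p^2+|\nabla p|+|D^2p|\le C\omega$. Let
\[
\gamma(t)=(\delta+C_0\tau_*^{-4/5})e^{-t/20}+C_1\omega(t),\qquad z=\psi\pm C_2\int_0^t\gamma .
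\]
Set $V=q(z)+p\,q_1(z)$ and $v=(1\pm\gamma)V$ for $z>0$, and $v=0$ otherwise. If $C$ in the statement is large, then $\tau_*$ is large, $\gamma\le1/2$, $|\gamma'|\le\gamma/20$ and $C_2\int\gamma\le\sigma_*$. The equation for $q_1$ gives
\begin{align*}
v_t-\Delta v-f(v)&=(1\pm\gamma)\big[(\pm C_2\gamma-\varrho)V_z+\mathcal E\big]\pm\gamma'V\pm\gamma(1\pm\gamma)V^2,\\
\mathcal E&=p^2(q_1''-\la q_1'+q_1^2)-2q_1'\nabla p\cdot\nabla\psi-q_1\Delta p,
\end{align*}
where $V_z=q'+pq_1'$. In the zone of (b) we have $q'/2\le V_z\le2q'$, $\pm\varrho\le C\omega$ and $|\mathcal E|\le C\omega$. Where $\psi>\sqrt\tau$, the whole bracket is $O(\omega)$, by (a) and the exponential decay of $q'$.

Multiply the identity by $\pm1$. The last two terms then contribute at least $\gamma V(V/2-1/20)$. Where $V\ge1/4$ this is at least $\gamma/60$, which absorbs the errors if $C_1$ is large. Where $V<1/4$, $V_z$ is bounded below by a positive constant, and the term $C_2\gamma V_z$ dominates if $C_2$ is large. Thus $\pm(v_t-\Delta v-f(v))\ge0$.

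At $z=0$ we have $V_z=(1+p)c/\mu$, and therefore
\[
v_t-\mu|\nabla v|^2=(1\pm\gamma)V_z\big[c\pm C_2\gamma-c(1\pm\gamma)(1-p^2)\big].
\]
This has the sign $\pm$ for large $C_2$. By (W2), $v$ is a weak supersolution (subsolution). Finally $|V-q(z)|\le C\tau^{-4/5}q(z)$, so $v$ and $u$ are initially ordered if $C_0$ is large. The lemma follows from (W1).
\end{proof}

\section{Location of the free boundary}

Theorems \ref{T1} and \ref{T2} both rest on the following result. We will need the fact that $\delta$ does not depend on $\kappa$.

\begin{prop}\label{lin}
For each $\eta\in(0,1)$ there is $\delta>0$, and for each $\kappa>0$ there are then $L_0,T_0,C_0,\ep_0>0$, such that the following holds. Let $w$ be $\kappa$-admissible, $L\ge L_0$, $t_0\geq 0$ and $\psi=L+ct+g_w(x)$.
\begin{itemize}
\item[(i)] Suppose $u(t_0,\cdot)\le(1+\delta)q(\psi(0,\cdot))$. Then for $t\ge0$ we have $u(t_0+t,x)=0$ where $\psi\le-C_0$, and $u(t_0+t,x)\le q(\psi)+\eta$ where $|\nabla g_w|\ge1-\ep_0$.
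\item[(ii)] Suppose $u(t_0,\cdot)\ge(1-\delta)q(\psi(0,\cdot))$. Then for $t\ge T_0$ we have $u(t_0+t,x)\ge(1-\eta)q(\psi-C_0)$ everywhere, and $u(t_0+t,x)\ge q(\psi)-\eta$ where $|\nabla g_w|\ge1-\ep_0$.
\end{itemize}
\end{prop}

Lemma \ref{bar} cannot be applied to $\Phi_w$ directly, because $\Phi_w$ need not be flat. For (i) we enlarge the kernel, and for (ii) we restrict it to narrow beams. In this section $C$ is independent of $\kappa$, while thresholds for largeness may depend on $\kappa$. It suffices to obtain errors $C\eta$ in place of $\eta$.

\begin{proof}[Proof of Proposition \ref{lin}{\rm(i)}]
{\bf Step 1:} {\it A larger kernel.} Fix a target point $x_*$, and put
\begin{gather*}
r=|x-x_*|,\qquad\nu=\frac{x-x_*}r,\qquad R=(1+|x_*-y|^2)^{1/2},\\
E=s+r-R,\qquad\frac1\ell=\frac1s+\frac1{1+r}.
\end{gather*}
Since $R^2=(s+r)^2-sr\vt^2$, we have $0\le E\le r\vt^2$, and $\ell\vt^2/4\le E\le\ell\vt^2$ for $r\ge1$. With $P$ to be chosen, define
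\[
J(x,y)=s^{-n/2}e^{\la(r-R)}\ell^{-1}(1+E)^{-P}\asymp K(x-y)\,e^{\la E}\ell^{-1}(1+E)^{-P}.
\]
We claim that for large $\ell$,
\begin{equation}\label{KJ}
K+J\text{ is }C\ell^{-2/5}\text{-flat in the direction }\nu,\qquad(\Delta-\la^2)(K+J)\le C\ell^{-2}K.
\end{equation}
With $\nu$ frozen at the point considered, $|\nabla E|\le\vt$ and $\partial_\nu E=\vt^2/2$. Moreover $|D^2E|\le C/\ell$, $|\nabla\partial_\nu E|\le C\vt/\ell$ and $|D^3E|\le C/\ell^2$. Thus $1+E$ is $C\ell^{-1/2}$-slow. So are $s$ and $\ell$, and $e^{\la r}$ is $C\ell^{-1/2}$-flat. Hence $J$ is $C\ell^{-1/2}$-flat. If $E\le\ell^{1/5}$, then $K$ is $C\ell^{-2/5}$-flat by \eqref{Kflat}. If $E>\ell^{1/5}$, then $K$ is $C$-flat and $K\le\ell^{-2}J$. This proves the first claim.

Since $\Delta E>0$, direct differentiation gives
\[
\frac{\Delta J}J-\la^2\le\frac{C_1}\ell-\frac{P\vt^2}{1+E}\Big(\la-\frac{1+2P}{1+E}\Big),
\]
with $C_1$ independent of $P$. Take $P=4C_1/\la$. As $\vt^2\ge E/\ell$, the right side is nonpositive when $E$ exceeds a constant $E_0$. For $E\le E_0$ it is at most $C/\ell$, and $J\le CK/\ell$. Since $(\Delta-\la^2)K=0$ here, \eqref{KJ} follows.

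{\bf Step 2:} {\it Comparison.} Let $Q=\int(K+J)w\,dy\ge\Phi_w$ and $\psi^+=L+ct+\la^{-1}\log Q$. Put
\[
A(t)=L+ct,\qquad b(t)=-\psi(t,x_*),\qquad\tau=Ab/(A+b).
\]
Suppose that $b(t_1)\ge C_0$, with $C_0$ large. We have $K+J\le Cs^{-n/2}e^{\la(r-R)}$ and $R\le s(1+r)$. Therefore
\[
\psi^+\le-b+r+C\log(2+r),
\]
and $\psi^+\ge-1$ implies $r\ge b/2$. By \eqref{grho}, $\psi^+\le\sqrt\tau$ implies $\rho_w\ge A/2$. So $\ell\ge\tau/2$ for all $y\in\{w>0\}$ in the zone of Lemma \ref{bar}(b). By \eqref{KJ}, that lemma applies, and $\int\tau^{-11/10}\le C(L^{-1/10}+C_0^{-1/10})$. For small $\delta$ and large $L_0,C_0$ we obtain
\begin{equation}\label{up}
u(t_0+t,x)\le(1+\eta)\,q(\psi^+(t,x)+\eta)\quad\text{whenever }\psi(t,x_*)\le-C_0.
\end{equation}
Taking $x=x_*$ proves the first assertion.

{\bf Step 3:} {\it Points with $|\nabla g_w|\ge1-\ep_0$.} Fix $M$ with $q(M)\ge1-\eta$. Since $u\le1+\delta$, we may assume $\psi(t,x)\le M$, and then $\rho_w(x)\ge L/2$. Let $\pi$ be the probability measure $K(x-y)w(y)\,dy/\Phi_w(x)$. Put $\nu=\nabla g_w(x)/|\nabla g_w(x)|$ and $x_*=x-r\nu$. By \eqref{K},
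\begin{equation}\label{var}
\int\vt^2\,d\pi\le2\ep_0+C/L.
\end{equation}
For any fixed $r$, this gives $\int e^{\la E}d\pi\le2$ if $\ep_0$ is small and $L\ge L_0(r)$. Consequently
\[
\Phi_w(x_*)\le Ce^{-\la r}\Phi_w(x),\qquad Q(x)\le(1+C/r)\,\Phi_w(x).
\]
We choose $r$ so large that $\psi(t,x_*)\le-C_0$ and $\psi^+(t,x)\le\psi(t,x)+\eta$. Then \eqref{up} gives the second assertion.
\end{proof}

For the lower bound let $\mathcal C(x,\nu,\ep)=\{y:|\frac{y-x}{|y-x|}-\nu|\le\ep\}$, and define
\[
\Phi^\ep(x)=\max_{|\nu|=1}\int_{\mathcal C(x,\nu,\ep)}K(x-y)w(y)\,dy,\qquad g^\ep=\la^{-1}\log\Phi^\ep.
\]
Covering the sphere by caps, we get
\begin{equation}\label{cover}
\Phi^\ep\le\Phi_w\le C\ep^{-n}\Phi^\ep.
\end{equation}
The next lemma doubles the aperture at a small cost.

\begin{lem}\label{step}
Let $\tau$ be large, $\ep=\tau^{-2/5}$, $L\ge20c\tau$ and $\delta\le1/C$. If $u(t_0,\cdot)\ge(1-\delta)q(L+g^\ep)$, then
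\[
u(t_0+\tau,\cdot)\ge(1-C\tau^{-4/5})\,q\big(L+c\tau-C\delta-C\tau^{-1/10}+g^{2\ep}\big).
\]
\end{lem}

\begin{proof}
Fix $x_0$ with $L+c\tau+g^{2\ep}(x_0)>0$, and let $\rho_0=\rho_w(x_0)$.

Suppose first that $\rho_0\le L/2$. From $\Phi_w(x)\ge C^{-1}K(x-x_0)\Phi_w(x_0)$, \eqref{grho} and \eqref{cover}, we get $L+g^\ep\ge L/3+\la^{-1}\log K(\cdot-x_0)$. Apply Lemma \ref{bar} with $Q=K(\cdot-x_0)$, level $L/3$ and constant $\tau$. Its zone (b) lies in $|x-x_0|\ge L/4$, where \eqref{Kflat} gives flatness. We obtain $u(t_0+\tau,x_0)\ge1-C\tau^{-4/5}$, which suffices. From now on $\rho_0>L/2\ge10c\tau$.

{\bf Step 1:} {\it Beams aimed at $x_0$.} Let $\nu_0$ attain the maximum in $\Phi^{2\ep}(x_0)$, and put
\[
D=\{w>0\}\cap\mathcal C(x_0,\nu_0,2\ep)\cap B_{(1+\ep)\rho_0}(x_0).
\]
Then $D\subset B_{3\ep\rho_0}(z)$, where $z=x_0+\rho_0\nu_0$. The points outside the ball $B_{(1+\ep)\rho_0}(x_0)$ contribute at most $C_\kappa\rho_0^{n/2}e^{-\la(1+\ep)\rho_0}$ to $\Phi^{2\ep}(x_0)$. By \eqref{grho} and \eqref{cover}, this is less than $\tau^{-1}\Phi^{2\ep}(x_0)$.

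Let $\Pi_y$ be the orthogonal projection onto $(y-x_0)^\perp$. Put
\[
h=\tau^{11/20},\qquad\xi=\frac{\Pi_y(x-y)}h=\frac{\Pi_y(x-x_0)}h,\qquad\beta=e^{-|\xi|^2}+\tau^{-N},
\]
and $Q(x)=\int_DK(x-y)\beta(x,y)w(y)\,dy$. Let $\psi=L_1+ct+\la^{-1}\log Q$ for $0\le t\le\tau$. Here $L_1$ is the largest number with $L_1\le L-\tau^{-1/2}$ and $\psi(\tau,x_0)\le c\tau/4$. Since $\beta(x_0,y)\ge1$,
\begin{equation}\label{target}
\psi(\tau,x_0)\ge\min\{L+c\tau+g^{2\ep}(x_0)-2\tau^{-1/2},\ c\tau/4\}\ge-1.
\end{equation}

{\bf Step 2:} {\it The hypotheses of Lemma \ref{bar}.} For $1\le j\le3$ we have
\[
|D^j\beta|\le Ch^{-j}(1+|\xi|)^je^{-|\xi|^2},\qquad(1+|\xi|)^3e^{-|\xi|^2}\le C(\log\tau)^{3/2}\beta.
\]
In particular (a) holds. If $|x-z|\le\rho_0/2$, then $K(x-y)\ge e^{\la\rho_0/3}K(x_0-y)$ on $D$, and so $\psi(t,x)>\sqrt\tau$ by \eqref{target}. Thus in the zone of (b) we have $|x-z|>\rho_0/2$.

At such a point let $\nu=(z-x)/|z-x|$. For all $y\in D$ we have $\vt\le C\ep$ and $|x-y|\ge\rho_0/3$, so $K$ is $C\ep$-flat in the direction $\nu$. Next, $\Pi_ye=h\xi/s$ gives $|\Pi_y\nu|\le C\ep(1+|\xi|)$. Hence a derivative of $\beta$ in the direction $\nu$ gains the factor $C\ep(1+|\xi|)$ in the bound above. Since $(\log\tau)^{3/2}/h\le\ep$, the function $\beta$ is $C\ep$-slow. So $Q$ is $C\ep$-flat.

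Finally $\nabla K$ is a negative multiple of $e$ and $e\cdot\xi\ge0$, whence $\nabla K\cdot\nabla\beta\ge0$. Also $\Delta\beta\ge-2nh^{-2}\beta$. Therefore $\Delta Q\ge(\la^2-2n\tau^{-11/10})Q$.

{\bf Step 3:} {\it The initial ordering.} We show that $u(t_0,x)\ge(1-\delta-\tau^{-1})q(\psi(0,x))$. If $\psi(0,x)\ge\sqrt\tau$, then \eqref{cover} gives $L+g^\ep(x)\ge\sqrt\tau-C\log\tau$, and the inequality holds.

Suppose $0<\psi(0,x)<\sqrt\tau$, so that $|x-z|>\rho_0/2$. We also have $|x-x_0|\ge c\tau/2$, for otherwise
\[
\psi(0,x)\le\psi(\tau,x_0)-c\tau+c\tau/2+C\log\tau<0.
\]
Let $D'$ be the set of $y\in D$ with $e^{-|\xi|^2}\ge\tau^{-N}$. For $y\in D'$, the distance from $x$ to the line through $x_0$ and $y$ is at most $h\sqrt{N\log\tau}$. So both $y-x$ and $x-x_0$ make an angle at most $Ch\sqrt{\log\tau}/\tau=o(\ep)$ with that line. Hence $(y-x)/|y-x|$ lies within $\ep$ of $\pm(x-x_0)/|x-x_0|$. The sign is the same for all $y\in D'$, since these directions differ by $O(\ep)$. Thus $D'$ lies in a single cone $\mathcal C(x,\nu_1,\ep)$. By \eqref{cover},
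\[
Q(x)\le\Phi^\ep(x)+2\tau^{-N}\Phi_w(x)\le(1+C/\tau)\Phi^\ep(x).
\]
This gives $\psi(0,x)\le L+g^\ep(x)$, as required.

Lemma \ref{bar} and \eqref{target} now give the assertion at $x_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}{\rm(ii)}]
Let $\theta=41/40$, and let $\bar\tau$ be large. Every $t\ge T_0:=6\bar\tau$ can be written as $2\tau_0(1+\theta+\dots+\theta^j)$, with $j\ge1$ and $\tau_0\in[\bar\tau,2\bar\tau]$. Apply Lemma \ref{step} successively with the durations
\[
\tau_0,\ \theta\tau_0,\ \dots,\ \theta^j\tau_0,\ \theta^j\tau_0,\ \dots,\ \theta\tau_0,\ \tau_0.
\]
The aperture required at each step is at most twice the preceding one. A step of duration $\tau$ raises the level by at least $c\tau/2$. So the condition $L\ge20c\tau$ persists if $L_0\ge40c\bar\tau$. The losses of level add up to at most $C\delta+C\bar\tau^{-1/10}$. With $\ep=(2\bar\tau)^{-2/5}$, we obtain
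\[
u(t_0+t,\cdot)\ge(1-\eta)\,q(L+ct-\eta+g^\ep).
\]
Together with \eqref{cover}, this proves the first assertion.

Let $|\nabla g_w(x)|\ge1-\ep_0$. If $\rho_w(x)\le L/2$, then $L+g^\ep(x)$ is large and the second assertion is clear. Otherwise \eqref{var} and Chebyshev's inequality give $\Phi^\ep(x)\ge(1-\eta)\Phi_w(x)$, provided $\ep_0$ is small and $L_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Use Proposition \ref{lin} with $w=\one_{\Om_0}$ and a given $\eta$. For large $t_0$ we have $u(t_0,\cdot)\le1+\delta/2$, and $g$ is bounded below on $\Om(t_0)$ by \eqref{finite}. So the hypothesis of (i) holds for large $L$. Hence $u=0$ where $ct+g\le-C$. Since $\limsup_{t\to\infty}\sup_xu\le1$, the upper bound follows.

The function $q(L_0+g)$ vanishes outside some $N[\Om_0,R]$. By (H) and (W1), $u(t_0,\cdot)\ge1-\delta$ on this set for large $t_0$. So (ii) gives the lower bound.

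The inclusions \eqref{univ} follow from \eqref{grho}. If $\Om_0$ is bounded, then $\Phi\asymp K$ and the first inclusion is sharp. If $\Om_0$ is the complement of widely separated balls of radii $R_j\to\infty$, then $\Phi\asymp R_j^{n/2}e^{-\la R_j}$ at their centers, and the second is sharp.
\end{proof}

\section{Entire solutions}

We first prove a substitute for the Hopf lemma that needs no regularity of the free boundary.

\begin{lem}\label{hopf}
Let $U\le V$ be trapped entire solutions with $U(0,0)=V(0,0)$. Suppose that $0$ lies in the closure of $\{U(0,\cdot)>0\}$. Then $U=V>0$ at some point.
\end{lem}

\begin{proof}
Suppose not. Then $V>U$ on $\{U>0\}$, and $V(0,0)=0$. Let $W$ and $\tilde W$ be the time integrals of $U$ and $V$, and let $Z=\tilde W-W\ge0$. Put $\mathcal L=\partial_t-\Delta+1$. On $\{W>0\}$ we have $Z>0$. By \eqref{obst} and $f'\ge-1$ on $[0,1]$, we also have $\mathcal LZ\ge0$ and $W_t-\Delta W\le W-\mu^{-1}$ there.

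The functions $W,\tilde W$ are nonnegative, with locally bounded Laplacians. Harnack's inequality and the gradient estimate in balls of radius $\sqrt W$ give $|\nabla W|^2\le CW$ locally, and likewise for $\tilde W$. Choose $\gamma<1$ close to $1$, and then $\eta\in(0,1)$ small. On $\{0<W<\eta\}\cap([-1,0]\times B_2)$ we get
\[
\mathcal LW^\gamma\le\gamma W^{\gamma-1}\big[W-\mu^{-1}+C(1-\gamma)+W/\gamma\big]\le-(2N+1).
\]
Fix $x_1\in B_1$. Then $Y=W^\gamma-|x-x_1|^2+t$ satisfies $\mathcal LY\le0$ in the set
\[
\{0<W<\eta\}\cap\big((-1,0]\times B_1(x_1)\big).
\]
On its parabolic boundary, $Y\le0$ except where $W=\eta$. There $Y\le1$ and $Z\ge\delta_0$, with $\delta_0>0$ independent of $x_1$. By the maximum principle, $Z(0,x_1)\ge\delta_0W(0,x_1)^\gamma$ whenever $W(0,x_1)<\eta$.

By \eqref{nondeg}, it follows that $\sup_{B_r}\tilde W(0,\cdot)\ge C^{-1}r^{2\gamma}$ for small $r$. But $\tilde W(0,0)=0$ and $|\nabla\tilde W|^2\le C\tilde W$ give $\tilde W(0,x)\le C|x|^2$. This is a contradiction.
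\end{proof}

Let $U,V$ be trapped by $\Theta$. A \emph{limit} of $(U,V,\Theta)$ is a locally uniform limit of
\[
\big(U(t_k+\cdot,x_k+\cdot),\ V(t_k+\cdot,x_k+\cdot),\ e^{\la ct_k}\Theta(x_k+\cdot)\big)
\]
with $\psi_\Theta(t_k,x_k)$ bounded. Trapping passes to limits, and a limit of a limit is a limit. We write $V_s=V(\cdot+s,\cdot)$.

\begin{lem}\label{slide}
The number $s^*=\inf\{s:V_{s'}\ge U\text{ for all }s'\ge s\}$ is finite. There is a limit $(\hat U,\hat V,\hat\Theta)$ such that $\hat\Theta$ is an exponential and $\hat V_{s^*}\equiv\hat U$.
\end{lem}

\begin{proof}
{\bf Step 1:} {\it A contact point.} If the set $\{U>V_s\}$ is nonempty, it contains a point with $V_s<3/4$. Otherwise the bounded function $z=(U-V_s)_+$ would satisfy $z_t-\Delta z\le-z/2$ for all times, and would vanish. At such a point $-C\le\psi_\Theta\le C-cs$. Hence $V_s\ge U$ for large $s$. This inequality clearly fails for very negative $s$, so $s^*$ is finite.

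Take such points for a sequence $s_k\uparrow s^*$ and pass to a limit $(\tilde U,\tilde V,\tilde\Theta)$. Then $\tilde U\le\tilde V_{s^*}$, with equality at $(0,0)$. By convergence of the ranges, $0$ lies in the closure of $\{\tilde U(0,\cdot)>0\}$. Lemma \ref{hopf} gives a point $(t_0,x_0)$ at which $\tilde U=\tilde V_{s^*}>0$.

{\bf Step 2:} {\it Moving the contact point.} Let $O$ be the component of $\{\tilde U(t_0,\cdot)>0\}$ that contains $x_0$. The ranges increase in time. So the strong maximum principle gives $\tilde U=\tilde V_{s^*}$ at all $(t,x)$ with $x\in O$, $t\le t_0$ and $\tilde U(t,x)>0$.

The function $\psi_{\tilde\Theta}(t_0,\cdot)$ is unbounded above on $O$. Otherwise $\tilde U$ would vanish on $O$ for very negative $t$. It vanishes on $\partial O$ for $t\le t_0$, so the maximum principle would give $\tilde U(t_0,\cdot)=0$ on $O$. This argument applies to every component of the range of any trapped solution.

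Fix $M$ with $\tilde U\ge1/2$ on $\{\psi_{\tilde\Theta}\ge M\}$, and $x_1\in O$ with $\psi_{\tilde\Theta}(t_0,x_1)>M$. Choose $\nu$ in the support of the measure of $\tilde\Theta$ with $\nu\cdot\nabla g_{\tilde\Theta}(x_1)\ge0$. By convexity, $g_{\tilde\Theta}$ is nondecreasing along the ray $x_1+r\nu$, with slope tending to $1$. In particular the ray lies in $O$. Choose $t_r\le t_0$ with $\psi_{\tilde\Theta}(t_r,x_1+r\nu)=M$, and pass to a limit $(\hat U,\hat V,\hat\Theta)$ along these points. Then $\hat\Theta$ is an exponential, and $\hat U=\hat V_{s^*}\ge1/2$ at $(0,0)$.

{\bf Step 3:} {\it Conclusion.} The superlevel sets of $\hat\Theta$ are half-spaces. By Step 2, the ranges of $\hat U$ and $\hat V$ are therefore connected at each time, and $\hat U=\hat V_{s^*}$ on $\{\hat U>0,\ t\le0\}$. By continuity and connectedness the two ranges coincide. So equality holds for all $t\le0$, and then for all $t$ by (W1).
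\end{proof}

\begin{prop}\label{liou}
{\rm(i)} A solution trapped by $e^{\la\nu\cdot x}$ equals $q(ct+\nu\cdot x+s)$ for some $s\in\R$.

{\rm(ii)} At most one solution is attached to a given $\Theta\in\HH$.
\end{prop}

\begin{proof}
(i) Let $ch+\nu\cdot\xi=0$, and apply Lemma \ref{slide} to $U$ and $V=U(\cdot+h,\cdot+\xi)$. If $s^*>0$, then $\hat U$ is invariant under a translation that raises $\psi_{\hat\Theta}$ by $cs^*$. This contradicts trapping. So $V\ge U$. Using also $(-h,-\xi)$, we see that $U$ is a function of $ct+\nu\cdot x$. This function is positive on a half-line and solves the equation of $q$ there, so it is a translate of $q$.

(ii) If $U$ and $V$ are attached to $\Theta$, then $\hat U=\hat V=q(\psi_{\hat\Theta})$ in Lemma \ref{slide}. Hence $s^*=0$ and $V\ge U$. The claim follows by symmetry.
\end{proof}

\section{The spreading profile}

We prove Theorem \ref{T2} through four lemmas. The idea is to restart the problem at a late time $T$, with $\Om(T)$ as the source. At planar points the potential of $\Om(T)$ fits the solution with a small error. Elsewhere the error is bounded, and these points have little influence far away.

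\begin{lem}\label{huy}
Uniformly for small $\theta$ and large $T$,
\[
\Phi_{\{\Phi\ge\theta\}}\asymp\min\{1,\Phi/\theta\},\qquad\Phi_{\Om(T)}\asymp\min\{1,e^{\la cT}\Phi\}.
\]
In particular $\one_{\Om(T)}$ is admissible, uniformly for large $T$.
\end{lem}

\begin{proof}
Let $A=\{\Phi\ge\theta\}$, which contains $N[\Om_0,2]$. Each $x\in A$ is within a fixed distance of a unit ball contained in $A$. This is clear if $\rho(x)\le R+2$. Otherwise the mean value formula for $\Delta-\la^2$ gives a point of $\partial B_R(x)$ where $\Phi\ge C_R\theta$, with $C_R\to\infty$ as $R\to\infty$, and we use $|\nabla\log\Phi|\le C$.

So the first relation holds on $N[A,1]$. Outside this set both sides are bounded solutions of $\Delta v=\la^2v$, and the maximum principle applies. The remaining statements follow from Theorem \ref{T1}.
\end{proof}

\begin{lem}\label{bad}
Fix $M,\ep>0$, and let $\mathcal B_\ell=\{z:|g(z)+\ell|\le M,\ |\nabla g(z)|\le1-\ep\}$. Then
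\[
\lim_{\ell\to\infty}\ \limsup_{\rho(x)\to\infty}\frac{e^{-\la\ell}\,\Phi_{\mathcal B_\ell}(x)}{\Phi(x)}=0.
\]
\end{lem}

\begin{proof}
Fix $r>0$. The local limits of $g$ are convex. So for large $\ell$, all $z\in\mathcal B_\ell$ and all unit vectors $\nu$, we have $g(z-r\nu)\ge g(z)-(1-\ep)r-1$. The map $z\mapsto z'$ that moves $z$ by the distance $r$ towards $x$ therefore sends $\mathcal B_\ell$ into $\{\Phi\ge\theta\}$, where
\[
\theta=e^{-\la(\ell+M+1+(1-\ep)r)}.
\]
For large $\rho(x)$ this map is injective on $\mathcal B_\ell$. Its Jacobian tends to $1$ and $K(x-z)/K(x-z')\to e^{-\la r}$, uniformly as $\rho(x)\to\infty$. By Lemma \ref{huy},
\[
\Phi_{\mathcal B_\ell}(x)\le2e^{-\la r}\Phi_{\{\Phi\ge\theta\}}(x)\le Ce^{\la(\ell+M+1-\ep r)}\Phi(x).
\]
Since $r$ is arbitrary, the lemma follows.
\end{proof}

Put $\Up_T=e^{-\la cT}\Phi_{\Om(T)}$. Where $\rho$ is large, this function solves $\Delta v=\la^2v$, and $\Up_T\asymp\Phi$ with constants independent of $T$.

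\begin{lem}\label{restart}
For each $\eta>0$ there is $T_\eta$ such that, for $T\ge T_\eta$, every planar sequence $x_k$ and all $t_k\to\infty$,
\[
\limsup_{k\to\infty}\big|u(t_k,x_k)-q\big(ct_k+\la^{-1}\log\Up_T(x_k)\big)\big|\le\eta.
\]
\end{lem}

\begin{proof}
It suffices to obtain the bound $C\eta$. Take $\delta=\delta(\eta)$ from Proposition \ref{lin}, and write
\[
\psi=L+\la^{-1}\log\Phi_{\Om(T)},\qquad\bar u=u(T+L/c,\cdot).
\]

{\bf Step 1:} {\it Choice of constants.} By Theorem \ref{T1} and Lemma \ref{huy}, there is $C_1$ such that for all large $L$ and $T$,
\begin{equation}\label{rough}
(1-\delta)q(\psi-C_1)\le\bar u\le(1+\delta)q(\psi+C_1).
\end{equation}
There is also $M>C_1$, independent of large $L$ and $T$, such that $|\bar u-1|\le\delta/4$ and $q(\psi)\ge1-\delta/4$ where $\psi\ge M$. Let $C_*=2e^{\la C_1}$. All densities between $C_*^{-1}\one_{\Om(T)}$ and $C_*\one_{\Om(T)}$ are $\kappa$-admissible, with $\kappa$ independent of $T$. We now fix $L$ much larger than $M$ and $L_0(\eta,\kappa)$, and put $Z_T=\{|\psi|\le M\}$. Note that $cT+g$ is bounded on $Z_T$, uniformly in $T$.

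{\bf Step 2:} {\it Nearly planar points.} We claim that for some $\ep>0$ and all large $T$,
\begin{equation}\label{fine}
q(\psi-\eta)\le\bar u\le q(\psi+\eta)\quad\text{on }Z_T\cap\{|\nabla g|\ge1-\ep\}.
\end{equation}
Otherwise \eqref{fine} fails for some $T_k\to\infty$ along a planar sequence $z_k\in Z_{T_k}$. By Theorem \ref{T1} and Proposition \ref{liou}(i), a subsequence of $u(T_k+\cdot,z_k+\cdot)$ converges to some $q(ct+\nu\cdot x+s)$.

By convergence of the ranges, $\Phi_{\Om(T_k)}(z_k)$ tends to the value at $0$ of the potential of the half-space $\{\nu\cdot x+s>0\}$. This value is at most $e^{\la(M-L)}$, so $s<-1$, and then the normalization of $G$ shows that it equals $e^{\la s}$. Thus $\psi(z_k)\to L+s$ and $\bar u(z_k)\to q(L+s)$. If $L+s<0$, then moreover $\bar u(z_k)=0$ for large $k$. Since $q$ is strictly increasing on $[0,\infty)$, \eqref{fine} holds at $z_k$ for large $k$. This contradiction proves the claim.

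{\bf Step 3:} {\it The other points.} Let $\mathcal B=Z_T\cap\{|\nabla g|<1-\ep\}$, and choose $R$ with
\[
\int_{|y|>R}K\le C_*^{-1}e^{-\la(L+M)}.
\]
Define $w^\pm=C_*^{\pm1}$ on $\Om(T)\cap N[\mathcal B,R]$, and $w^\pm=\one_{\Om(T)}$ elsewhere. Then $w^-\le\one_{\Om(T)}\le w^+$. On $\mathcal B$ we have
\[
\Phi_{w^+}\ge\tfrac12C_*\Phi_{\Om(T)},\qquad\Phi_{w^-}\le2C_*^{-1}\Phi_{\Om(T)}.
\]
Use \eqref{rough} on $\mathcal B$, \eqref{fine} on $Z_T\setminus\mathcal B$, and the choice of $M$ outside $Z_T$. This gives
\begin{equation}\label{sand}
(1-\delta)\,q(L-\eta+g_{w^-})\le\bar u\le(1+\delta)\,q(L+\eta+g_{w^+})\quad\text{in }\R^N.
\end{equation}

Planarity is preserved by bounded displacements. Hence, for large $T$, the set $N[\mathcal B,R]$ is contained in the set $\mathcal B_{cT}$ of Lemma \ref{bad}, with parameters independent of $T$. By Lemmas \ref{huy} and \ref{bad}, for $T\ge T_\eta$,
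\[
\Phi_{w^+}-\Phi_{w^-}\le\eta\,\Phi_{\Om(T)}\quad\text{where $\rho$ is large}.
\]
Along a planar sequence, the local limits of $\Phi_{w^\pm}$ are comparable to exponentials, so they are exponentials. Thus $|\nabla g_{w^\pm}(x_k)|\to1$. Proposition \ref{lin}, applied to both sides of \eqref{sand}, completes the proof.
\end{proof}

The last lemma is linear. Let $\Psi_\alpha$ denote the integral \eqref{Psi} with amplitude $\alpha$.

\begin{lem}\label{amp}
Let $\Delta\Up=\la^2\Up$ and $|\Up|\le C'\Phi$ where $\rho$ is large. Suppose that $\limsup|\Up|/\Phi\le\eta$ along every planar sequence, where $\eta>0$. Then there is a uniformly continuous $\alpha$ such that
\[
|\alpha|\le C\eta,\qquad\Up-\Psi_\alpha=o(\Phi)\quad\text{as }\rho\to\infty.
\]
The constant $C$ is independent of $\Up$, $C'$ and $\eta$.
\end{lem}

\begin{proof}
Let $\chi_0$ be smooth, with $\chi_0=0$ on $(-\infty,0]$ and $\chi_0=1$ on $[1,\infty)$. For large $\ell$ and $j\ge1$, let $\chi=\chi_0((-g-\ell)/j)$ and
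\[
\sigma=(2\la^2)^{-1}(\la^2-\Delta)(\chi\Up).
\]
Since $\chi\Up$ is bounded, it equals $G*\sigma$. So $\Up=K*\sigma$ where $\rho$ is large. By the interior gradient estimate and the boundedness of $\nabla g$ and $D^2g$,
\begin{equation}\label{sigma}
|\sigma(z)|\le\frac Cj\,\sup_{B_1(z)}|\Up|\ \one_{\{\ell\le-g(z)\le\ell+j\}}.
\end{equation}

First take $j=1$. For some $\ep>0$ and all large $\ell$, we have $|\sigma|\le C\eta e^{-\la\ell}$ where $|\nabla g|>1-\ep$. Elsewhere $|\sigma|\le CC'e^{-\la\ell}$. Lemmas \ref{huy} and \ref{bad} give $|\Up|\le C\eta\Phi$ at all points where $\rho$ is large.

Now take $j=\ell$ large, so that $|\sigma|\le C\eta\Phi/\ell$ by \eqref{sigma}. On the support of $\sigma$ we have $g\ge-2\ell$, and hence
\[
\tilde\Phi(z):=\int_{\Om_0\cap B_{3\ell}(z)}K(z-y)\,dy\ge\tfrac12\Phi(z).
\]
By Fubini's theorem,
\[
\Up(x)=\int_{\Om_0}\int_{B_{3\ell}(y)}K(x-z)K(z-y)\frac{\sigma(z)}{\tilde\Phi(z)}\,dz\,dy.
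\]
As $\rho(x)\to\infty$, $K(x-z)=(1+o(1))K(x-y)e^{\la\nu\cdot(y-z)}$ uniformly in this integral, with $\nu=(y-x)/|y-x|$. Hence $\Up-\Psi_\alpha=o(\Phi)$ for the uniformly continuous function
\[
\alpha(y,\nu)=\int_{B_{3\ell}(y)}e^{\la\nu\cdot(y-z)}K(z-y)\frac{\sigma(z)}{\tilde\Phi(z)}\,dz.
\]
The mean of $e^{\la\nu\cdot z}$ over the sphere $|z|=r$ is at most $C(1+r)^{-n/2}e^{\la r}$. Therefore $\int_{B_{3\ell}}e^{\la\nu\cdot z}K(z)\,dz\le C\ell$, and $|\alpha|\le C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $T,T'\ge T_\eta$ with $\eta$ small, and let $x_k$ be planar. Choose $t_k$ with $ct_k+\la^{-1}\log\Up_T(x_k)=1$. Lemma \ref{restart} shows that $\limsup|\Up_T-\Up_{T'}|/\Phi\le C\eta$ along $x_k$. By Lemma \ref{amp}, the same bound holds as $\rho\to\infty$, with a larger $C$.

Take an increasing sequence $S_j\ge T_{2^{-j}}$ tending to infinity. Lemma \ref{amp} gives an amplitude $\alpha_0$ for $\Up_{S_0}$, and amplitudes $\alpha_j$ for $\Up_{S_j}-\Up_{S_{j-1}}$ with $|\alpha_j|\le C2^{-j}$. The sum $\alpha=\sum_j\alpha_j$ is bounded and uniformly continuous, and
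\[
\limsup_{\rho\to\infty}|\Psi_\alpha-\Up_{S_j}|/\Phi\le C2^{-j}.
\]
This proves (i) for $\Psi=\Psi_\alpha$.

(iii) The first limit follows from (i) and Lemma \ref{restart}. Choose $t_k$ with $e^{\la ct_k}\Psi(x_k)=1$. By Proposition \ref{liou}(i) and the first limit, every limit of $u(t_k+\cdot,x_k+\cdot)$ has the form $q(ct+\nu\cdot x)$. Convergence of the ranges gives $\mathcal T(x_k)-t_k\to0$.

Suppose that $\Om_0$ is at finite Hausdorff distance from a convex set. For large $\rho=\rho(x)$, it then lies in a half-space $\{y:(y-x)\cdot\nu\ge\rho-C\}$. By \eqref{grho}, the points with $|y-x|>\rho+\sqrt\rho$ contribute $o(\Phi(x))$ to $\Phi(x)$. The remaining points are seen from $x$ in directions close to $\nu$. So every local limit is an exponential.

(ii) We have $\rho(x_k)\to\infty$. By (i), the functions $e^{\la ct_k}\Psi(x_k+\cdot)$ are approximated arbitrarily well by the corresponding translates of $\Up_T$. So they have subsequential limits $\Theta$ in $\HH$. Pass to a further subsequence along which
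\[
u(t_k+\cdot,x_k+\cdot)\to U,\qquad e^{\la ct_k}\Phi(x_k+\cdot)\to\Theta_1\asymp\Theta.
\]
By Theorem \ref{T1}, $U$ is trapped by $\Theta$.

Let $|\nabla g_\Theta(z_j)|\to1$ and $s_j\in\R$. Since $\Theta_1\asymp\Theta$, also $|\nabla g_{\Theta_1}(z_j)|\to1$. So $x_{k_j}+z_j$ is planar if $k_j\to\infty$ fast enough, and (iii) gives $U(s_j,z_j)-q(\psi_\Theta(s_j,z_j))\to0$. Thus $U$ is attached to $\Theta$. By Proposition \ref{liou}(ii), it does not depend on the further subsequence. The last assertion is convergence of the ranges.
\end{proof}

\section{Conical initial ranges}

Write $\Lambda=\Lambda^\phi$ and $\rho_\Lambda=d(\cdot,\Lambda)$. By \eqref{cone}, $\Phi\asymp\Phi_\Lambda$.

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{app}, $ct+g=ct-\rho_\Lambda+\Xi(t,x)+O(1)$ when $ct/2\le\rho_\Lambda\le2ct$. Outside this zone both sides are large, with the same sign. The result follows from Theorem \ref{T1}.
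\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let
\[
\Theta_0(x)=\int_{\Sp^{N-2}}e^{\la(x_N\sin\phi+|\cos\phi|\,\omega\cdot x')}\,d\omega\asymp e^{\la\zeta}(1+r)^{-(N-2)/2}.
\]
Outside $\Lambda$ we have $\rho_\Lambda=-\zeta$. So \eqref{lap} gives, for some $A_1>0$,
\begin{equation}\label{tip}
e^{\la ct}\Phi_\Lambda(X(t)+\cdot)\to A_1\Theta_0\quad\text{locally uniformly}.
\end{equation}

(i) By Theorem \ref{T2}(ii) and \eqref{tip}, the limits in question are solutions $U_\Theta$ with $\Theta\asymp\Theta_0$. Trapping gives the position of their free boundaries. The measure of $\Theta$ has the same support as that of $\Theta_0$, so $\Theta(x+he_N)=e^{\la h\sin\phi}\Theta(x)$. By Proposition \ref{liou}(ii), $U_\Theta$ is invariant under the translations that preserve $\psi_\Theta$. Hence it is a traveling wave with speed $c/\sin\phi$. If $N=2$, the support consists of two linearly independent vectors. Then $\Theta$ is a translate of $\Theta_0$, and $U_\Theta$ is the same translate of $U_{\Theta_0}$.

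(ii) Let $w(t,z)$ be the one-dimensional solution with datum $w_0$, and let $(-b(t),\infty)$ be its range. Fix $T>0$. Let $|x_k|\to\infty$ with $\zeta(x_k)\to z_0$ and $\nabla\zeta(x_k)\to\nu$. By (W3) and uniqueness,
\[
u(t,x_k+x)\to w(t,z_0+\nu\cdot x)\quad\text{locally uniformly for }t>0.
\]
Convergence of the ranges and \eqref{finite} now show the following. For each $\ep>0$, outside a bounded set, $\Om(T)$ lies between the two translates $\{\zeta>-b(T)\pm\ep\}$ of $\Lambda$.

A bounded set contributes $o(\Phi_\Lambda)$ to the potential as $\rho\to\infty$, because $|x|\ge\rho_\Lambda/\sin\phi$. By \eqref{lap}, we conclude that $\Up_T/\Phi_\Lambda\to e^{\la(b(T)-cT)}$ as $\rho\to\infty$. Theorem \ref{T2}(i) then shows that $b(T)-cT$ has a finite limit $s_0$, and that $\Psi/\Phi_\Lambda\to e^{\la s_0}$.

By \eqref{tip} and Theorem \ref{T2}(ii), $u(t,X(t)+\cdot)$ converges locally uniformly to $U_\Theta(0,\cdot)$, with $\Theta=A_1e^{\la s_0}\Theta_0$. This is a translate along $e_N$ of $V_0:=U_{\Theta_0}(0,\cdot)$, which is axially symmetric by uniqueness.

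If $N=2$, then \eqref{lap} gives $\Psi/\Theta\to1$ uniformly as $\rho\to\infty$. Along any sequence with $t_k\to\infty$ and $ct_k+g(x_k)$ bounded, the translates of $u$ and of $U_\Theta$ therefore have limits attached to the same element of $\HH$. These limits coincide. With Theorem \ref{T1}, this proves uniform convergence.

(iii) For a smooth $b:[0,\infty)\to[0,1]$ that is constant near $0$, let $u^b$ be the solution with datum
\[
\Big(\tanh\big(x_N\sin\phi+\sqrt{1+r^2}\,|\cos\phi|-b(r)\big)\Big)_+ .
\]
These data satisfy \eqref{cone}. If $b$ equals $i\in\{0,1\}$ for large $r$, then $u^b(t,X(t)+\cdot)\to V^i$ by (ii). The two values of $s_0$ differ by $1$, so $V^0\ne V^1$.

We construct $b_j$ inductively, with $b_j=b_{j-1}$ on $[0,R_j]$ and $b_j=i_j:=j\bmod2$ for large $r$. Choose $t_j>j$ such that
\[
|u^{b_j}(t_j,X(t_j)+\cdot)-V^{i_j}|<1/j\quad\text{on }B_j.
\]
By (W3) and uniqueness, there is $R_{j+1}>R_j+1$ such that this holds with $2/j$ for every $b$ that agrees with $b_j$ on $[0,R_{j+1}]$. For $b=\lim b_j$, both $V^0$ and $V^1$ are limit points of $u^b(t,X(t)+\cdot)$.
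\end{proof}

\section{Appendix}

Here we compute the potential of $\Lambda=\Lambda^\phi$. In this section $\rho=d(x,\Lambda)$, and
\[
I(k)=\int_{\Sp^{N-2}}e^{-k(1-\omega_1)}\,d\omega\asymp(1+k)^{-(N-2)/2}.
\]

\begin{lem}\label{app}
For large $\rho$ we have $\la^{-1}\log\Phi_\Lambda(x)=-\rho+\Xi(\rho,x)+O(1)$. If $\phi>\pi/2$ and $r_*=r+\rho|\cos\phi|$, there is $A>0$ such that, uniformly as $\rho\to\infty$,
\begin{equation}\label{lap}
\Phi_\Lambda(x)=(A+o(1))\,e^{-\la\rho}\,(r_*^2/\rho)^{(N-2)/2}\,I(\la rr_*/\rho).
\end{equation}
\end{lem}

\begin{proof}
If $\phi=\pi/2$, then $\Phi_\Lambda=e^{-\la\rho}$ for $\rho\ge1$. In general, for $|x-y|\le\rho+\rho^{1/3}$ and $y\in\Lambda$, \eqref{K} gives
\[
K(x-y)=(k_0+o(1))\,\rho^{-n/2}\exp\Big(-\la\rho-\la\frac{|x-y|^2-\rho^2}{2\rho}\Big)
\]
with a constant $k_0>0$. By \eqref{grho}, the other points $y$ contribute $o(\Phi_\Lambda)$ for either kernel.

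Let $(r_1,l_1,h)$ be the coordinates $(r,l,\zeta)$ of $y$, so that $r_1=l_1\sin\phi-h\cos\phi$. Put $l_\pm=\max\{\pm l,0\}$. Outside $\Lambda$ we have $\rho^2=\zeta^2+l_-^2$ and $-\zeta\asymp\rho$. Integrating over the angle, we find $\Phi_\Lambda=(k_0+o(1))\rho^{-n/2}e^{-\la\rho}\mathcal I$, where
\[
\mathcal I=\iint_{h>0,\ r_1>0}r_1^{N-2}I\Big(\frac{\la rr_1}\rho\Big)\exp\Big(-\frac{\la}{2\rho}\big[(l_1-l)^2-l_-^2+2|\zeta|h+h^2\big]\Big)dl_1\,dh.
\]
The weight in front of the exponential is comparable to $(r_1^2/(1+rr_1/\rho))^{(N-2)/2}$. This is nondecreasing in $r_1$, and grows by a bounded factor when $r_1$ is doubled.

Let $\phi>\pi/2$. Then $|\zeta|=\rho$ and $l\sin\phi=r_*\ge\rho|\cos\phi|$. The exponential concentrates on $h=O(1)$ and $l_1=l+O(\sqrt\rho)$, where $r_1/r_*\to1$. Since $k|I'(k)|\le CI(k)$, dominated convergence gives \eqref{lap}. The first assertion follows from $1+rr_*/\rho\asymp(1+r)(r+\rho)/\rho$.

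Let $\phi<\pi/2$, and put $m=\rho/(l_-+\sqrt\rho)\ge1/2$ and $\bar l=l_++m$. For an upper bound, use $r_1\le l_1$ and integrate over $l_1,h>0$. For a lower bound, keep only $\bar l\le l_1\le\bar l+m$ and $h\le h_0$, with $h_0$ small. Both give
\[
\mathcal I\asymp m\Big(\frac{\bar l^{\,2}}{1+r\bar l/\rho}\Big)^{(N-2)/2}.
\]
If $l\ge0$, then $m=\sqrt\rho$ and $r\asymp l+\rho$. So $e^{\la\rho}\Phi_\Lambda\asymp\big((l+\sqrt\rho)/(l+\rho)\big)^{(N-2)/2}$. If $l<0$, then $r\le\rho$, and either $r\asymp\rho$ or $m\asymp1$. So $1+rm/\rho\asymp m$, and $e^{\la\rho}\Phi_\Lambda\asymp\rho^{-n/2}m^{N/2}$. These are the stated values of $\Xi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} H. Berestycki and F. Hamel, Generalized travelling waves for reaction-diffusion equations, Contemp. Math. 446 (2007), 101--123.
\bibitem{BDK} G. Bunting, Y. Du and K. Krakowski, Spreading speed revisited: analysis of a free boundary model, Netw. Heterog. Media 7 (2012), 583--603.
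\bibitem{Ca} L. A. Caffarelli, The obstacle problem revisited, J. Fourier Anal. Appl. 4 (1998), 383--402.
\bibitem{DB} E. DiBenedetto, Continuity of weak solutions to certain singular parabolic equations, Ann. Mat. Pura Appl. 130 (1982), 131--176.
\bibitem{DDG} W. Ding, Y. Du and Z. Guo, The Stefan problem for the Fisher-KPP equation with unbounded initial range, arXiv:2003.10100.
\bibitem{DGWZ} Y. Du, C. Gui, K. Wang and M. Zhou, Semi-waves with $\Lambda$-shaped free boundary for nonlinear Stefan problems: existence, Proc. Amer. Math. Soc. 149 (2021), 2091--2104.
\bibitem{DG1} Y. Du and Z. Guo, Spreading-vanishing dichotomy in a diffusive logistic model with a free boundary, II, J. Differential Equations 250 (2011), 4336--4366.
\bibitem{DG2} Y. Du and Z. Guo, The Stefan problem for the Fisher-KPP equation, J. Differential Equations 253 (2012), 996--1035.
\bibitem{DL} Y. Du and Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, SIAM J. Math. Anal. 42 (2010), 377--405.
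\bibitem{DMW} Y. Du, H. Matano and K. Wang, Regularity and asymptotic behavior of nonlinear Stefan problems, Arch. Ration. Mech. Anal. 212 (2014), 957--1010.
\bibitem{DMZ} Y. Du, H. Matsuzawa and M. Zhou, Spreading speed and profile for nonlinear Stefan problems in high space dimensions, J. Math. Pures Appl. 103 (2015), 741--787.
\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977), 335--361.
\bibitem{GWZ} H. Guo, K. Wang and M. Zhou, The Hamel--Nadirashvili conjecture for the Fisher-KPP equation, arXiv:2610.27896.
\bibitem{HMR} F. Hamel, R. Monneau and J.-M. Roquejoffre, Asymptotic properties and classification of bistable fronts with Lipschitz level sets, Discrete Contin. Dyn. Syst. 14 (2006), 75--92.
\bibitem{HN} F. Hamel and N. Nadirashvili, Travelling fronts and entire solutions of the Fisher-KPP equation in $\R^N$, Arch. Ration. Mech. Anal. 157 (2001), 91--163.
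\bibitem{HR} F. Hamel and L. Rossi, Spreading speeds and spreading sets of reaction-diffusion equations, arXiv:2105.08344.
\bibitem{LZ} X. Liang and Z. Zhen, Reaction-diffusion equations with a Stefan boundary condition: sharp spreading asymptotics and eventual strict convexity, arXiv:2612.46427.
\bibitem{RR1} J.-M. Roquejoffre and V. Roussier-Michon, Nontrivial large-time behaviour in bistable reaction-diffusion equations, Ann. Mat. Pura Appl. 188 (2009), 207--233.
\bibitem{RR2} J.-M. Roquejoffre and V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional reaction-diffusion equations of bistable type, arXiv:2101.07333.
\end{thebibliography}
\end{document}
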